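\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\fpm}{\widehat{A}^*}
\newcommand{\from}{\colon}
\DeclareMathOperator{\img}{Im}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Non-freeness for substitutions of constant length]{A direct proof of non-freeness for Sch\"utzenberger groups of constant length substitutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    Goulet-Ouellet proved that the Sch\"utzenberger group of a primitive aperiodic substitution of constant length is not a free profinite group. We give a short proof that starts from the definition of the group and uses no presentation of it. The homomorphisms from the group to $\zz/p\zz$ are counted by an integer matrix, and word length is an eigenvector of that matrix. As a result, the dimension of the space of such homomorphisms drops at the primes dividing the length of the substitution. We also recover, by a change of basis, Goulet-Ouellet's description of the pronilpotent quotients of $\omega$-presented groups.
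\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Almeida's work on free profinite monoids attaches a profinite group, the \emph{Sch\"utzenberger group}, to every minimal shift space \cite{Almeida2007}. This group is free for Sturmian shifts, but Almeida also found a substitutive example where it is not. Almeida and Costa later obtained presentations for the groups of all primitive aperiodic substitutions, and settled the case of the Thue--Morse substitution, whose group is again not free \cite{AC2013}. Further freeness criteria appear in \cite{GO2022a}, and the theory is being extended to S-adic shift spaces in \cite{ACG1,ACG2}.

In 2022, Goulet-Ouellet showed that the group of a primitive aperiodic substitution of constant length is never free \cite[Theorem~4.12]{GO2022b}. His proof, the only one known to us, starts from the Almeida--Costa presentation, which rests on Moss\'e's recognizability theorem \cite{Mosse1992}. It computes the pronilpotent quotients of the presented group by means of Tate's theorem on projective pro-$p$ groups. It then sharpens an argument of Durand \cite{Durand1998} to compare, up to cyclotomic factors, the characteristic polynomial of the substitution with that of a return substitution.

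The purpose of this note is to prove the same theorem (Theorem~\ref{t:main}) without these tools. Apart from Almeida's construction of the group, we use only the Morse--Hedlund theorem and textbook facts. We cut words at the occurrences of a suitable two-letter factor, and observe that a homomorphism from the group to $\zz/p\zz$ can only count the pieces (\S\ref{ss:characters}). The substitution acts on these counts through an integer matrix. Since it multiplies all lengths by the same number $k$, the lengths of the pieces form an eigenvector of eigenvalue $k$. This eigenvalue vanishes modulo the primes dividing $k$, and non-freeness follows at once (\S\ref{ss:freeness}).

Several ingredients have earlier sources. The counting argument of \S\ref{ss:cuts} goes back to Dekking \cite{Dekking1978}. Lemma~\ref{l:subgroup} is a variant, for constant length, of results in \cite{Almeida2007} and \cite[\S\S4--5]{AC2013}. The idea of detecting non-freeness by comparing two primes occurs in \cite{AC2013}, and the rank computed in \S\ref{ss:powers} is the one in the dimension formula of \cite{GO2022b}. We prove all that we need from these sources. The simplification comes from two steps: counting homomorphisms directly, which replaces the presentation and Tate's theorem, and using the length vector, which replaces the comparison of characteristic polynomials.

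We also give short proofs of two other results of \cite{GO2022b}: the description of the pronilpotent quotients of $\omega$-presented groups (\S\ref{ss:pronilpotent}), and the pseudodeterminant test for substitutions of arbitrary length (\S\ref{ss:general}). Neither is used for Theorem~\ref{t:main}, and only the second relies on the Almeida--Costa presentation. An example closes the paper (\S\ref{ss:example}).

\section{Idempotent powers and \texorpdfstring{$\omega$}{omega}-presented groups}
\label{s:omega}

The first subsection fixes notation and records an elementary fact about integer matrices. The second treats pronilpotent quotients, and may be skipped by a reader interested only in Theorem~\ref{t:main}.

\subsection{Idempotent powers}
\label{ss:powers}

Let $\psi$ be a continuous endomorphism of a finitely generated profinite monoid $S$. There are only finitely many continuous homomorphisms from $S$ to a given finite monoid. So if $\eta$ is one of them, the sequence $(\eta\psi^n)_n$ is eventually periodic. It follows that $\psi^{n!}$ converges to a continuous idempotent endomorphism $\psi^\omega$ (cf.\ \cite{Hunter1983}), and that $\eta\psi^\omega=\eta\psi^{n!}=\eta\psi^{2\cdot n!}$ for large $n$. If moreover $h=\psi^{n!}(h')$, then $\eta\psi^\omega(h)=\eta\psi^{2\cdot n!}(h')=\eta(h)$. Since the homomorphisms $\eta$ separate points,
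\begin{equation}\label{e:fixed}
    \psi^\omega(h)=h\quad\text{for every } h\in\bigcap_{n\geq1}\img(\psi^n).
\end{equation}

Let $M$ be a square integer matrix and $p$ be a prime, and write $\ff_p=\zz/p\zz$. Modulo $p$, the sequence $M^{n!}$ is eventually equal to an idempotent matrix. We denote this matrix by $M_p^\omega$ and its rank by $\rho_p(M)$. Its kernel is the generalized eigenspace of $M$ modulo $p$ for the eigenvalue $0$. Thus $\rho_p(M)$ is the number of non-zero eigenvalues of $M$ modulo $p$, counted with multiplicity in an algebraic closure. Equivalently, it is the degree of the reciprocal characteristic polynomial of $M$ modulo $p$.

\begin{lemma}\label{l:matrix}
    Write the characteristic polynomial of $M$ as $x^sg(x)$, with $g\in\zz[x]$ and $g(0)\neq0$. Then $\rho_p(M)\leq\deg(g)$, with equality exactly when $p\nmid g(0)$. Moreover, every non-zero eigenvalue $\lambda\in\cc$ of $M$ divides $g(0)$ in $\zz[\lambda]$.
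\end{lemma}

\begin{proof}
    The polynomial $g$ is monic, and $\rho_p(M)$ is the number of its non-zero roots modulo $p$. This gives the first claim. The second follows from $g(\lambda)=0$.
\end{proof}

For a profinite group $G$, let $d_p(G)$ be the dimension of the $\ff_p$-vector space $\Hom(G,\ff_p)$ of continuous homomorphisms. If $G$ is free profinite, then $d_p(G)$ equals the rank of $G$ when that rank is finite, and is infinite otherwise. Hence \emph{a group for which $d_p(G)$ takes two different finite values is not free}.

\subsection{Pronilpotent quotients}
\label{ss:pronilpotent}

Let $B$ be a finite set and $\psi$ be an endomorphism of the free group on $B$. Its \emph{incidence matrix} $M_\psi$ is the matrix of the induced endomorphism of $\zz^B$, acting on columns. Extend $\psi$ to the free profinite group on $B$. The profinite group
\begin{equation*}
    \langle B\mid \psi^\omega(b)b^{-1} : b\in B\rangle
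\end{equation*}
is said to be \emph{$\omega$-presented} by $\psi$. We write $\widehat F_p(d)$ for the free pro-$p$ group of rank $d$.

The next result is \cite[Theorem~3.6]{GO2022b}. We obtain it by lifting a basis of the Frattini quotient, a standard technique for free pro-$p$ groups (cf.\ \cite{Lubotzky1982}).

\begin{theorem}\label{t:nil}
    If $G$ is $\omega$-presented by $\psi$, then the maximal pronilpotent quotient of $G$ is isomorphic to $\prod_p\widehat F_p(\rho_p(M_\psi))$. A pronilpotent group is a continuous quotient of $G$ if and only if, for each $p$, its $p$-Sylow subgroup is topologically generated by at most $\rho_p(M_\psi)$ elements.
\end{theorem}

\begin{proof}
    Fix $p$, let $P$ be the free pro-$p$ group on $B$, and let $e$ be the idempotent endomorphism of $P$ induced by $\psi^\omega$. The maximal pro-$p$ quotient of $G$ is $P/N$, where $N$ is the closed normal subgroup generated by the elements $e(b)b^{-1}$. These elements lie in $\ker(e)$. Conversely, $e$ agrees with the identity modulo $N$ on $B$, hence on $P$. Thus $N=\ker(e)$.

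    On the Frattini quotient $\ff_p^B$ of $P$, the map $e$ acts as $E=(M_\psi)_p^\omega$. Choose $x_1,\dots,x_d\in P$ lifting a basis of $\img(E)$, so that $d=\rho_p(M_\psi)$, and $y_1,\dots,y_{|B|-d}\in P$ lifting a basis of $\ker(E)$. Replace $x_i$ by $e(x_i)$ and $y_j$ by $e(y_j)^{-1}y_j$. The images in $\ff_p^B$ are unchanged, and now $e(x_i)=x_i$ and $e(y_j)=1$. These $|B|$ elements generate the Frattini quotient, so they generate $P$ \cite[\S2.8]{RZ2010}. They form a free basis, because a continuous surjective endomorphism of a finitely generated profinite group is bijective \cite[Proposition~2.5.2]{RZ2010}. Therefore $P/N\cong e(P)$ is free pro-$p$ on $x_1,\dots,x_d$.

    A pronilpotent group is the direct product of its Sylow subgroups \cite[Proposition~2.3.8]{RZ2010}, and continuous homomorphisms respect this decomposition. Both assertions follow.
\end{proof}

\section{Sch\"utzenberger groups of substitutions}
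\label{s:max}

We recall the definition of the group in \S\ref{ss:almeida}. The proof of the main theorem occupies \S\S\ref{ss:cuts}--\ref{ss:freeness}, where $\varphi$ denotes a primitive aperiodic substitution of constant length $k$. This means that $|\varphi(a)|=k$ for every letter $a$, and aperiodicity forces $k\geq2$.

\subsection{Almeida's construction}
\label{ss:almeida}

The background facts in this subsection can be found in \cite{ACKP2020}. Let $\varphi$ be a primitive substitution on a finite alphabet $A$. Let $L$ be the set of factors of the words $\varphi^n(a)$, let $X\subseteq A^\zz$ be the shift space with language $L$, and let $\sigma$ be the shift map. Then $X$ is minimal, so each word of $L$ occurs in every point of $X$ and in every long enough word of $L$. We have $\varphi(L)\subseteq L$ and $\varphi(X)\subseteq X$, and neither $L$ nor $X$ changes when $\varphi$ is replaced by a power. We call $\varphi$ \emph{aperiodic} if $X$ is infinite. In that case, $L$ has more than $n$ words of each length $n\geq1$, by the Morse--Hedlund theorem \cite{MH1938}.

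The free profinite monoid $\fpm$ is compact and metrizable, and the finite words form a dense set of isolated points. The closure of a rational language is clopen. In particular, having a given finite word as a prefix, or as a suffix, is a clopen condition. We keep the symbol $\varphi$ for the continuous extension of $\varphi$ to $\fpm$.

Almeida proved that $J=\overline L\setminus A^*$ is a regular $\mathcal J$-class of $\fpm$ \cite{Almeida2007}. Its maximal subgroups are all isomorphic as profinite groups, and the \emph{Sch\"utzenberger group} $G(\varphi)$ is by definition any one of them. We need two facts on Green's relations. First, compact monoids are stable: if two elements are $\mathcal J$-equivalent and one is a prefix (respectively, a suffix) of the other, then they are $\mathcal R$-equivalent (respectively, $\mathcal L$-equivalent). Second, by Green's theorem, an $\mathcal H$-class that contains two elements and their product is a maximal subgroup.

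Send each two-letter word $ba\in L$ to the word made of the last letter of $\varphi(b)$ and the first letter of $\varphi(a)$. This map of a finite set to itself has a periodic point. After replacing $\varphi$ by a power, we may therefore fix letters $a$ and $b$, possibly equal, with
\begin{equation}\label{e:connection}
    ba\in L,\qquad \varphi(a)\in aA^*,\qquad \varphi(b)\in A^*b.
\end{equation}
In the constant length case, this replacement does not change the prime divisors of the length.

\subsection{Cutting points}
\label{ss:cuts}

The following form of recognizability is classical. We give a version of Dekking's argument \cite{Dekking1978}. It is the only place where aperiodicity is needed.

\begin{lemma}\label{l:cuts}
    For every $n\geq1$ there is $m\geq1$ with the following property: a word of $L$ that has a prefix in $\varphi^m(A)$ and a suffix in $\varphi^m(A)$ belongs to $\varphi^n(A^*)$.
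\end{lemma}

\begin{proof}
    Replacing $\varphi$ by $\varphi^n$, we may take $n=1$. Let $Y=\varphi(X)$. Since $\varphi\sigma=\sigma^k\varphi$, the sets $\sigma^iY$ are minimal closed $\sigma^k$-invariant sets, so any two are equal or disjoint. Let $d\leq k$ be the least positive integer with $\sigma^dY=Y$. By minimality of $X$,
    \begin{equation*}
        X=Y\sqcup\sigma Y\sqcup\dots\sqcup\sigma^{d-1}Y.
    \end{equation*}
    Applying $\varphi^j$ shows that $\varphi^j(X)$ is a union of $d$ shifts of $\varphi^{j+1}(X)$. Hence $X$ is a union of $d^j$ shifts of $\varphi^j(X)$. In each of these shifts, the coordinates in $[0,k^j)$ are read at a fixed offset in the image under $\varphi^j$ of a two-letter word. So $L$ has at most $d^j|A|^2$ words of length $k^j$. The Morse--Hedlund theorem gives $k^j<d^j|A|^2$ for all $j$, whence $d=k$.

    By compactness, finitely many coordinates of a point of $X$ determine which part of the above partition contains it. The parts are $\sigma^k$-invariant, so we may take these coordinates to be those in $[0,k^m)$, for some $m\geq1$. Each word of $\varphi^m(A)$ occurs at position $0$ in some point of $Y$. Consequently, it occurs in points of $Y$ only at positions divisible by $k$. A word as in the statement occurs in some point of $Y$, and it must then start and end at boundaries between images of letters.
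\end{proof}

\subsection{A maximal subgroup}
\label{ss:subgroup}

With $a$ and $b$ as in \eqref{e:connection}, put
\begin{equation*}
    W=L\cap aA^*\cap A^*b,\qquad H=J\cap\varphi^\omega(a)\fpm\cap\fpm\varphi^\omega(b).
\end{equation*}
Note that $\varphi(W)\subseteq W$ and that $H$ is closed.

\begin{lemma}\label{l:subgroup}
    The set $H$ is a maximal subgroup of $J$. It satisfies $\varphi^\omega(W)\subseteq H\subseteq\overline W$, and it is fixed pointwise by $\varphi^\omega$.
\end{lemma}

\begin{proof}
    If $w\in L$ is non-empty, then $\varphi^\omega(w)$ is a limit of longer and longer words of $L$, so it lies in $J$. This gives $\varphi^\omega(W)\subseteq H$. By stability, $H$ is the intersection of the $\mathcal R$-class of $\varphi^\omega(a)$ with the $\mathcal L$-class of $\varphi^\omega(b)$. A word of $L$ with three disjoint occurrences of $ba$ provides $u,v\in W$ with $uv\in W$. Thus $H$ is an $\mathcal H$-class containing $\varphi^\omega(u)$, $\varphi^\omega(v)$ and their product, so it is a maximal subgroup.

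    Let $h\in H$ and write $h=\lim w_i$ with $w_i\in L$. By \eqref{e:connection}, for each $m\geq0$ the element $h$ has the prefix $\varphi^m(a)$ and the suffix $\varphi^m(b)$. The same is then true of $w_i$ for large $i$. Taking $m=0$ shows that $h\in\overline W$. Taking $m$ from Lemma~\ref{l:cuts} shows that $h$ lies in the closed set $\varphi^n(\fpm)$, for every $n$. By \eqref{e:fixed}, $\varphi^\omega(h)=h$.
\end{proof}

\subsection{Homomorphisms to cyclic groups}
\label{ss:characters}

Let $R$ be the set of words of $W$ that do not contain $ba$. It is finite, since all long words of $L$ contain $ba$. For $w\in A^*$, let $c(w)\in\zz^R$ be the column vector whose entry at $r$ is the number of occurrences of $bra$ in $bwa$.

For $w\in W$, this vector has a simple meaning. Cutting $w$ in the middle of every occurrence of $ba$ splits it into pieces that belong to $R$, and $c(w)$ counts the pieces of each kind. In particular, $(c(r))_{r\in R}$ is the standard basis of $\zz^R$. Moreover $c(uv)=c(u)+c(v)$ for $u,v\in W$, and likewise for longer products, because each junction is an occurrence of $ba$. Let $M$ be the $R\times R$ matrix with columns $c(\varphi(r))$. Then
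\begin{equation}\label{e:action}
    c(\varphi(w))=Mc(w)\qquad(w\in W).
\end{equation}

\begin{proposition}\label{p:characters}
    For every prime $p$, we have $d_p(H)=\rho_p(M)$.
\end{proposition}

\begin{proof}
    A finite automaton can count the occurrences of a word modulo $p$. Hence $c$ modulo $p$ extends to a continuous map $c_p\from\fpm\to\ff_p^R$. By continuity, $c_p(uv)=c_p(u)+c_p(v)$ for $u,v\in\overline W$, so $c_p$ restricts to a homomorphism on $H$. By \eqref{e:action} and continuity,
    \begin{equation*}
        c_p(\varphi^\omega(w))=M_p^\omega c_p(w)\qquad(w\in\overline W).
    \end{equation*}
    We apply this twice, using Lemma~\ref{l:subgroup}. Taking $w\in H$ gives $c_p(H)\subseteq\img(M_p^\omega)$. Taking $w\in R$ shows that $c_p(H)$ contains the columns of $M_p^\omega$. So $c_p(H)=\img(M_p^\omega)$.

    Now let $\chi\in\Hom(H,\ff_p)$, and let $t$ be the row vector $(\chi(\varphi^\omega(r)))_{r\in R}$. Cutting $w\in W$ into its pieces gives $\chi(\varphi^\omega(w))=t\,c_p(w)$. This equality extends to $\overline W$ by continuity, and on $H$ it reads $\chi(h)=t\,c_p(h)$. Thus every $\chi$ factors through $c_p$, and $\Hom(H,\ff_p)$ is the dual of $\img(M_p^\omega)$.
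\end{proof}

\subsection{Freeness}
\label{ss:freeness}

We can now prove the main theorem.

\begin{theorem}\label{t:main}
    If $\varphi$ is a primitive aperiodic substitution of constant length $k$, then $G(\varphi)$ is not a free profinite group. More precisely,
    \begin{equation*}
        d_p(G(\varphi))<d_q(G(\varphi))<\infty
    \end{equation*}
    for every prime $p$ dividing $k$ and every sufficiently large prime $q$.
\end{theorem}

\begin{proof}
    We may assume \eqref{e:connection}, and then $G(\varphi)\cong H$ by Lemma~\ref{l:subgroup}. Let $\ell=(|r|)_{r\in R}$ be the row vector of lengths. For $r\in R$, the lengths of the pieces of $\varphi(r)$ add up to $|\varphi(r)|=k|r|$. In other words,
    \begin{equation*}
        \ell M=k\ell.
    \end{equation*}
    In the notation of Lemma~\ref{l:matrix}, it follows that $k$ divides $g(0)$. If $p\mid k$ and $q\nmid g(0)$, that lemma and Proposition~\ref{p:characters} give $d_p(H)<\deg(g)=d_q(H)$. As $k\geq2$, such a prime $p$ exists, so $H$ is not free.
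\end{proof}

\subsection{Substitutions of arbitrary length}
\label{ss:general}

The last argument also applies with another eigenvector in place of the length. Let $\varphi$ be any primitive aperiodic substitution satisfying \eqref{e:connection}. Define $R$ as before, and let $R_0=\{r\in R: bra\in L\}$ be the set of \emph{return words}. The pieces of $\varphi(r)$ lie in $R_0$ whenever $r$ does, which defines a substitution $\psi$ on the alphabet $R_0$. The theorem of Almeida and Costa states that $G(\varphi)$ is $\omega$-presented by $\psi$ \cite[Theorem~6.2]{AC2013}.

The following test is \cite[Proposition~4.11]{GO2022b}. Its proof keeps only the easy direction of Durand's comparison of eigenvalues \cite[Proposition~9]{Durand1998}, and multiplicities play no role.

\begin{proposition}\label{p:general}
    Let $\varphi$ be a primitive aperiodic substitution. If the product of the non-zero eigenvalues of $M_\varphi$, taken with multiplicity, is not $\pm1$, then $G(\varphi)$ is not a free profinite group.
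\end{proposition}

\begin{proof}
    The product is an integer, so some non-zero eigenvalue $\lambda$ is not an algebraic unit. This property passes to powers of $\varphi$, so we may assume \eqref{e:connection}. A left eigenvector for $\lambda$ defines a non-zero homomorphism $f\from A^*\to(\cc,+)$ with $f\varphi=\lambda f$.

    Every word of $L$ is a product of words of $R_0$, preceded and followed by words of bounded length. If $f$ vanished on $R_0$, it would therefore take finitely many values on $L$. For a letter $z$ with $f(z)\neq0$, these values include $f(\varphi^n(z))=\lambda^nf(z)$ for all $n$. Then $\lambda$ would be a root of unity, which it is not.

    Thus $(f(r))_{r\in R_0}$ is a left eigenvector of $M_\psi$ for $\lambda$. Apply Lemma~\ref{l:matrix} to $M_\psi$. Since $\lambda$ divides $g(0)$, we have $g(0)\neq\pm1$, so $\rho_p(M_\psi)$ depends on $p$. By Theorem~\ref{t:nil}, this number is $d_p(G(\varphi))$.
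\end{proof}

\subsection{An example}
\label{ss:example}

We end with the case first treated in \cite{AC2013}.

\begin{example}
    The square of the Thue--Morse substitution is $\varphi\from0\mapsto0110$, $1\mapsto1001$. It satisfies \eqref{e:connection} with $b=0$ and $a=1$, and $R=\{10,110,100,1100\}$. For instance, $\varphi(10)=100\cdot10\cdot110$. With $R$ in the order listed,
    \begin{equation*}
        M=\begin{pmatrix}1&1&1&1\\1&1&1&1\\1&1&1&1\\0&1&1&2\end{pmatrix},\qquad \ell=(2,3,3,4),\qquad \ell M=4\ell.
    \end{equation*}
    The characteristic polynomial is $x^2(x-1)(x-4)$. Hence $d_2(G(\varphi))=1$, while $d_q(G(\varphi))=2$ for every odd prime $q$.
\end{example}

\end{document}
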